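\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ov}{\op{ov}}
\newcommand{\rk}{\op{rk}}
\newcommand{\mv}{\op{mv}}
\newcommand{\id}{\mathrm{id}}
\def\qed{\hfill\rule{2mm}{2mm}\vspace{3mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{\Large\bf Sharp non-uniformity of continuous-time quantum walks\\
on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerhardt and Watrous showed that the limiting distributions of certain continuous-time quantum walks on $S_n$ have total variation distance at least about $1/n$ from uniform, and asked whether the distance is bounded below by a constant. We prove that for every generating set closed under conjugation the distance is at least $1-n^{-\sqrt n/\pi}e^{O(\sqrt n)}$, at every time and in the limit. The bound is optimal up to the factor $e^{O(\sqrt n)}$, since almost every such generating set attains it. For the transpositions we show that the limiting distance is $1-n^{-\Theta(\sqrt n)}$, and we find the exact limiting distribution of the length of the cycle through a given point.
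\end{abstract}

\section{Introduction}

A continuous-time random walk on a connected Cayley graph converges to the uniform distribution. A quantum walk~\cite{FG98} need not do so, even on average over time, because the amplitudes of different paths can cancel. The extent of the cancellation depends on the group. The walk on the hypercube is exactly uniform at suitable times~\cite{MR02}, as are some walks on oriented Cayley graphs of nonabelian groups~\cite{Sin25}. For the symmetric group generated by transpositions, Ahmadi, Belk, Tamon and Wendler~\cite{ABTW03} conjectured that uniform mixing fails.

Gerhardt and Watrous~\cite{GW03} analyzed the walks on $S_n$ generated by all cycles of a given length. They computed the limiting probability of an $n$-cycle and found it to be far smaller than the uniform probability. As the $n$-cycles form a fraction $1/n$ of the group, this gives a total variation distance from uniform of at least about $1/n$, or $2/n$ for the alternating group with $n$ odd. They expected the true distance to be much larger, and asked whether it is bounded below by a constant. Banerjee~\cite{Ban23} later proved an analogous estimate on $n$-cycles for a discrete-time walk. He, Hutsalyuk, Mussardo and Stampiggi~\cite{HHMS26} recently studied dephasing of the continuous-time walks, and their mixing when dissipation is added. We know of no earlier lower bound on the limiting distance that stays away from zero as $n$ grows.

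In this paper we show that the distance tends to one, and we determine the slowest rate at which it can do so. For every generating set that is a union of conjugacy classes, the distribution at any time and the limiting distribution both have distance at least
\[
1-\exp\left(-\frac1\pi\sqrt n\log n+O(\sqrt n)\right)
\]
from uniform. For almost all such sets the limiting distance is equal to this expression, so the constant $1/\pi$ cannot be improved. For the transpositions we show that the order $\sqrt n\log n$ of the exponent is correct, although we only locate the constant between $1/\pi$ and $2$. For that walk we also extend the $n$-cycle formula of~\cite{GW03} to cycles of every length.

The reason for the general bound is that the initial state has nearly all of its weight on characters whose Young diagrams contain a large square, and these characters vanish on nearly all permutations. The walk changes only the phases of the characters, so it cannot move much weight onto those permutations. Two earlier ideas are related. Miller~\cite{Mil14} proved that a uniformly random irreducible character of $S_n$ usually vanishes at a random permutation. The concentration of the Plancherel measure has been used to prove limitations of quantum algorithms for graph isomorphism~\cite{MRS08}.

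\section{Definitions}

\subsection{Quantum walks and distance from uniform}

Let $f$ be a real class function on $S_n$, let $H[g,h]=f(g^{-1}h)$, and let $U(t)=e^{itH}$. We call this process, started at the identity, a {\em class walk}. If $f$ is the indicator function of a union $R$ of nonidentity conjugacy classes, then $H$ is the adjacency matrix of the Cayley graph $\Gamma(S_n,R)$. The distribution at time $t$ and the limiting distribution are
\[
P_t[g]=\left|U(t)[g,\id]\right|^2,\qquad
\bar P[g]=\lim_{a\to\infty}\frac1a\int_0^aP_t[g]\,dt .
\]
Write $u$ for the uniform distribution on $S_n$, and $\|P-u\|=\max_{B\subseteq S_n}|P(B)-u(B)|$ for the total variation distance. Our distances are close to one, so we work with the {\em overlap}
\[
\ov(P)=1-\|P-u\|=\sum_{g\in S_n}\min\left\{P[g],\frac1{n!}\right\}.
\]
Every set $B$ gives a bound $\ov(P)\le P(B)+u(S_n\setminus B)$. Logarithms are natural, implied constants are absolute, and $n$ is assumed sufficiently large in all estimates.

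\subsection{Characters, Young diagrams and the Plancherel measure}

The standard material on characters and symmetric functions used here can be found in~\cite[Chapter 7]{Sta99}. There are at most $e^{3\sqrt n}$ partitions of $n$. For $\mu\vdash n$, let $\ell(\mu)$ be the number of parts, let $N_k(\mu)$ be the number of parts equal to $k$, and let $C_\mu$ be the class of permutations with cycle type $\mu$. Put
\[
z_\mu=\frac{n!}{|C_\mu|}=\prod_k k^{N_k(\mu)}N_k(\mu)! .
\]
If a distribution $P$ is constant on $C_\mu$ and $g\in C_\mu$, then
\begin{equation}\label{eq:oneclass}
\ov(P)\ge\frac{\min\{1,\,n!\,P[g]\}}{z_\mu}.
\end{equation}
The number $\op{cyc}(w)$ of cycles of a permutation has the generating function
\begin{equation}\label{eq:stirling}
\sum_{w\in S_m}x^{\op{cyc}(w)}=x(x+1)\cdots(x+m-1).
\end{equation}

Let $\chi_\lambda$ be the irreducible character indexed by $\lambda\vdash n$, and let $d_\lambda$ be its dimension. The vectors $\chi_\lambda/\sqrt{n!}$ are orthonormal, and $\sum_\lambda\chi_\lambda(\mu)^2=z_\mu$. The {\em Plancherel measure} is the probability distribution $M(\lambda)=d_\lambda^2/n!$.

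The class sums $K_\gamma=\sum_{g\in C_\gamma}g$ form a basis for the center of the group algebra. The formula $\omega_\lambda(K_\gamma)=|C_\gamma|\chi_\lambda(\gamma)/d_\lambda$ defines an algebra homomorphism from the center to $\mathbb C$. Each $\chi_\lambda$ is an eigenvector of $H$, with eigenvalue $E_\lambda=\sum_\gamma f(\gamma)\omega_\lambda(K_\gamma)$. As in~\cite{GW03}, it follows that
\begin{equation}\label{eq:amp}
U(t)[g,\id]=\frac1{n!}\sum_{\lambda\vdash n}e^{itE_\lambda}d_\lambda\chi_\lambda(g).
\end{equation}
Averaging over time removes the cross terms between distinct eigenvalues, so
\begin{equation}\label{eq:avg}
\bar P[g]=\frac1{(n!)^2}\sum_EF_E(g)^2,
\qquad\text{where}\quad F_E=\sum_{\lambda:\,E_\lambda=E}d_\lambda\chi_\lambda .
\end{equation}

We identify a partition with its Young diagram. The cell in row $i$ and column $j$ has {\em content} $j-i$, and a diagram is determined by the multiset of its contents. We write $c(\lambda)$ for the sum of the contents. The {\em rank} $\rk(\lambda)$ is the number of cells of content zero, which is also the side of the largest square in $\lambda$. The {\em hook length} of a cell counts that cell together with the cells to its right and below it. The largest hook length is $\lambda_1+\ell(\lambda)-1$.

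A {\em rim hook} is a connected set of cells, containing no $2\times2$ square, whose removal leaves a Young diagram. The contents of a rim hook of size $k$ are $k$ consecutive integers. The number of rim hooks of size $k$ in $\lambda$ equals the number $h_k(\lambda)$ of cells with hook length $k$.

\begin{fact}[Murnaghan--Nakayama rule]\label{fact:MN}
Let $\lambda\vdash n$ and $\mu\vdash n-k$, and let $\mu\cup k$ be $\mu$ with an additional part $k$. Then $\chi_\lambda(\mu\cup k)=\sum_\nu\pm\chi_\nu(\mu)$. The sum is over the diagrams $\nu$ obtained from $\lambda$ by removing a rim hook of size $k$, and each sign depends only on $\lambda$ and $\nu$.
\end{fact}

\begin{fact}[Jucys~\cite{Juc74}, Murphy~\cite{Mur81}]\label{fact:JM}
Let $X_j$ be the sum of the transpositions $(i\;j)$ with $i<j$. For $k\ge1$ the element $\sum_jX_j^k$ is central, and $\omega_\lambda$ maps it to the sum of the $k$th powers of the contents of $\lambda$. In particular, the sum $T$ of all transpositions satisfies $\omega_\lambda(T)=c(\lambda)$.
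\end{fact}

We also need two facts about the shape of a Plancherel random diagram. The first concerns its first row.

\begin{fact}[{see \cite[Chapter 1]{Rom15}}]\label{fact:row}
For every fixed $\varepsilon>0$ we have $M(\lambda_1>(2+\varepsilon)\sqrt n)\to0$. For every positive integer $k$ we have $M(\lambda_1\ge k)\le\binom nk/k!\le(e^2n/k^2)^k$. Both statements also hold with $\ell(\lambda)$ in place of $\lambda_1$.
\end{fact}

For the second, draw the cell $(i,j)$ as the square $[i-1,i]\times[j-1,j]$ and apply the map $(a,b)\mapsto(b-a,a+b)/\sqrt n$. The upper boundary of the image of $\lambda$, continued by $|x|$, is the graph of a function $\varphi_\lambda$ with $\varphi_\lambda(0)=2\rk(\lambda)/\sqrt n$. Define
\[
\Omega(x)=\frac2\pi\left(x\arcsin\frac x2+\sqrt{4-x^2}\right)\quad\text{for }|x|\le2,
\]
and $\Omega(x)=|x|$ otherwise. Both $\varphi_\lambda$ and $\Omega$ are $1$-Lipschitz, are at least $|x|$, and enclose area $2$ with the graph of $|x|$. The following estimate underlies the limit shape theorem; an exposition is given in~\cite[Sections 1.12--1.17]{Rom15}.

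\begin{fact}[Logan--Shepp~\cite{LS77}, Vershik--Kerov~\cite{VK85}]\label{fact:shape}
There is an absolute constant $C>0$ such that for all $n\ge2$ and $\lambda\vdash n$, with $\Delta=\varphi_\lambda-\Omega$,
\[
M(\lambda)\le\exp\left(C\sqrt n\log n-\frac nC\iint_{\mathbb R^2}
\left(\frac{\Delta(x)-\Delta(y)}{x-y}\right)^2dx\,dy\right).
\]
\end{fact}

\section{Distance from uniform for walks on $\Gamma(S_n,R)$}

We proceed in three subsections. The first bounds the overlap from above for all class walks at once. The second treats the transpositions. The third shows that a random union of conjugacy classes attains the general bound.

\subsection{A set that every walk avoids}

Our main theorem replaces the set of $n$-cycles used in~\cite{GW03} by a set that contains almost the whole group.

\begin{theorem}\label{thm:main}
There is a set $B_n\subseteq S_n$ with
\[
u(S_n\setminus B_n)\le\exp\left(-\frac1\pi\sqrt n\log n+O(\sqrt n)\right)
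\]
such that $P_t(B_n)\le\exp(-n/\log^5n)$ for every class walk and every $t$. Consequently, if $P$ is any of the distributions $P_t$ or $\bar P$, then
\[
\|P-u\|\ge1-\exp\left(-\frac1\pi\sqrt n\log n+O(\sqrt n)\right).
\]
\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{lem:blind}
Let $\Lambda$ be a set of partitions of $n$, and suppose that $\chi_\lambda$ vanishes on $B\subseteq S_n$ for every $\lambda\in\Lambda$. Then $P_t(B)\le1-M(\Lambda)$ for every class walk and every $t$.
\end{lemma}

\begin{lemma}\label{lem:support}
Suppose that $\chi_\lambda(\mu)\ne0$ and that $r$ is an integer with $1\le r\le\rk(\lambda)$. Then
\[
\mu_1<\lambda_1+\ell(\lambda),\qquad \ell(\mu)\ge r,\qquad
z_\mu\ge\frac{(r!)^2}{\ell(\mu)^r}.
\]
\end{lemma}

\begin{lemma}\label{lem:rank}
The partitions with $\left|\rk(\lambda)-\frac2\pi\sqrt n\right|>\sqrt n/\log n$ have total Plancherel measure at most $\exp(-n/\log^5n)$.
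\end{lemma}

\noindent{\bf Remark.}
The first two inequalities of Lemma~\ref{lem:support} are well known; for the second see~\cite{CS04}. The third is needed to obtain the error term $O(\sqrt n)$. Lemma~\ref{lem:rank} is a routine consequence of Fact~\ref{fact:shape}.
\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{lem:blind}.}
By Eq.~\ref{eq:amp}, the state at time $t$ agrees on $B$ with the vector
\[
\sum_{\lambda\notin\Lambda}e^{itE_\lambda}\sqrt{M(\lambda)}\,\frac{\chi_\lambda}{\sqrt{n!}} .
\]
The squared norm of this vector over all of $S_n$ is $1-M(\Lambda)$.
\qed

\noindent{\bf Proof of Lemma~\ref{lem:support}.}
By Fact~\ref{fact:MN}, we can reduce $\lambda$ to the empty diagram by removing rim hooks of sizes $\mu_1,\mu_2,\ldots$ in this order. Thus $\mu_1$ is a hook length of $\lambda$, which gives the first inequality. Each rim hook has at most one cell of content zero, which gives the second. For the same reason, the diagram remaining after $j<r$ steps contains a square of side $r-j$. Hence
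\[
(r-j)^2\le\mu_{j+1}+\mu_{j+2}+\cdots\le\ell(\mu)\,\mu_{j+1}.
\]
Multiply these inequalities for $j=0,\ldots,r-1$ and use $z_\mu\ge\mu_1\cdots\mu_r$.
\qed

\noindent{\bf Proof of Lemma~\ref{lem:rank}.}
Take such a partition, and put $\Delta=\varphi_\lambda-\Omega$ and $a=|\Delta(0)|$. Since $\Omega(0)=4/\pi$, we have $2/\log n<a\le2$. The function $\Delta$ has integral zero and is nonnegative for $|x|\ge2$, so it vanishes at some $y_0\in[-2,2]$. It is also $2$-Lipschitz. Therefore, whenever $|x|\le a/8$ and $|y-y_0|\le a/8$, we have $|\Delta(x)-\Delta(y)|\ge a/2$ and $|x-y|\le3$. The double integral in Fact~\ref{fact:shape} is then at least $(a/4)^2(a/6)^2\ge1/(36\log^4n)$. Summing over at most $e^{3\sqrt n}$ partitions gives the lemma.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $r=\lceil\frac2\pi\sqrt n-\sqrt n/\log n\rceil$, so that
\[
r\log r=\frac1\pi\sqrt n\log n+O(\sqrt n).
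\]
Let $B_n$ be the set of permutations at which every $\chi_\lambda$ with $\rk(\lambda)\ge r$ vanishes. Lemmas~\ref{lem:blind} and~\ref{lem:rank} give $P_t(B_n)\le\exp(-n/\log^5n)$. The same bound for $\bar P(B_n)$ follows by averaging.

It remains to estimate $u(S_n\setminus B_n)$. By Eq.~\ref{eq:stirling}, the number of cycles of a uniform permutation is distributed as a sum of independent indicators with means $1,\frac12,\ldots,\frac1n$. A union bound shows that this number is at least $2r$ with probability at most
\[
\frac{(1+\log n)^{2r}}{(2r)!}\le r^{-r}.
\]
If instead $C_\mu$ is a class outside $B_n$ with $\ell(\mu)<2r$, then Lemma~\ref{lem:support} gives
\[
u(C_\mu)=\frac1{z_\mu}\le\frac{(2r)^r}{(r!)^2}\le\left(\frac{2e^2}r\right)^r.
\]
Hence $u(S_n\setminus B_n)\le r^{-r}\bigl(1+e^{3\sqrt n}(2e^2)^r\bigr)=r^{-r}e^{O(\sqrt n)}$, as claimed. The last assertion follows from $\ov(P)\le P(B_n)+u(S_n\setminus B_n)$.
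\qed

The uniform distribution on $A_n$ is pointwise at most $2u$. The theorem therefore also holds for the distance from that distribution, which is the relevant one when all generators are even.

The same lemmas tell us what a measurement of the walk looks like.

\begin{prop}\label{prop:cycles}
Fix $\varepsilon>0$. With probability $1-o(1)$, uniformly over all class walks and all $t$, a permutation drawn from $P_t$ has at least $(\frac2\pi-\varepsilon)\sqrt n$ cycles and has no cycle longer than $(4+\varepsilon)\sqrt n$.
\end{prop}

\noindent{\bf Proof.}
Let $\Lambda$ consist of the partitions with $\rk(\lambda)\ge(\frac2\pi-\varepsilon)\sqrt n$ and $\lambda_1+\ell(\lambda)\le(4+\varepsilon)\sqrt n$. Then $M(\Lambda)\to1$ by Fact~\ref{fact:row} and Lemma~\ref{lem:rank}. By Lemma~\ref{lem:support}, the corresponding characters vanish on every permutation that violates the conclusion. Now apply Lemma~\ref{lem:blind}.
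\qed

\subsection{The walk generated by transpositions}

In this subsection $R$ is the set of transpositions, so $E_\lambda=c(\lambda)$. We first show that the exponent in Theorem~\ref{thm:main} has the correct order for this walk.

\begin{theorem}\label{thm:transp}
For the walk generated by transpositions,
\[
\exp\left(-(2+o(1))\sqrt n\log n\right)\le\ov(\bar P)\le
\exp\left(-\frac1\pi\sqrt n\log n+O(\sqrt n)\right).
\]
\end{theorem}

Many partitions share each eigenvalue, so we must control the cancellation in the sums $F_E$ of Eq.~\ref{eq:avg}. The next lemma finds a class with few cycles on which the cancellation is limited.

\begin{lemma}\label{lem:monomial}
Let $\lambda\vdash n$ have $\ell$ parts. There is a partition $\mu\vdash n$ with $\ell(\mu)\le\ell$ and
\[
|F_{c(\lambda)}(\mu)|\ge\frac{d_\lambda\,n^{\ell(\mu)/2}}{(\sqrt n+\ell)^\ell}.
\]
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:monomial}.}
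Let $p_\mu$, $m_\mu$ and $s_\mu$ denote the power sum, monomial and Schur symmetric functions. Define a linear functional $\Phi$ on symmetric functions of degree $n$ by $\Phi(s_\nu)=d_\nu$ if $c(\nu)=c(\lambda)$, and $\Phi(s_\nu)=0$ otherwise. Frobenius's formula $p_\mu=\sum_\nu\chi_\nu(\mu)s_\nu$ gives $\Phi(p_\mu)=F_{c(\lambda)}(\mu)$.

The Kostka matrix is unitriangular, so $m_\lambda-s_\lambda$ is a combination of the $s_\nu$ with $\nu$ strictly below $\lambda$ in dominance order. One can pass from any such $\nu$ to $\lambda$ through Young diagrams by moving cells to higher rows, and each move increases the sum of the contents. Thus $c(\nu)<c(\lambda)$, and so $\Phi(m_\lambda)=d_\lambda$.

For $w\in S_\ell$, let $\lambda^w$ be the partition whose parts are the sums of the $\lambda_a$ over the cycles of $w$. We use the classical identity
\[
\sum_{w\in S_\ell}\op{sgn}(w)\,p_{\lambda^w}=\Bigl(\prod_kN_k(\lambda)!\Bigr)m_\lambda .
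\]
To verify it, note that $p_{\lambda^w}$ is the sum of $x_{i_1}^{\lambda_1}\cdots x_{i_\ell}^{\lambda_\ell}$ over the sequences $(i_1,\ldots,i_\ell)$ fixed by $w$. If a sequence has a repeated entry, the signs of the permutations fixing it sum to zero. The sequences with distinct entries give the right side.

Applying $\Phi$ yields $\sum_w|F_{c(\lambda)}(\lambda^w)|\ge d_\lambda$. On the other hand $\ell(\lambda^w)=\op{cyc}(w)$, so Eq.~\ref{eq:stirling} gives $\sum_wn^{\ell(\lambda^w)/2}\le(\sqrt n+\ell)^\ell$. Comparing the two sums shows that some $\mu=\lambda^w$ has the required property.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:transp}.}
The upper bound is Theorem~\ref{thm:main}. For the lower bound, fix $0<\varepsilon<1$. By Fact~\ref{fact:row} there is a partition $\lambda$ with $\ell=\ell(\lambda)\le(2+\varepsilon)\sqrt n$ and $M(\lambda)\ge\frac12e^{-3\sqrt n}$. Take $\mu$ from Lemma~\ref{lem:monomial}. For $g\in C_\mu$, Eq.~\ref{eq:avg} gives
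\[
n!\,\bar P[g]\ge\frac{M(\lambda)\,n^{\ell(\mu)}}{(\sqrt n+\ell)^{2\ell}},
\]
and the right side is at most $1$ because $\ell(\mu)\le\ell$. We also have $z_\mu\le\prod_k(kN_k(\mu))^{N_k(\mu)}\le n^{\ell(\mu)}$. By Eq.~\ref{eq:oneclass},
\[
\ov(\bar P)\ge\frac{M(\lambda)}{(\sqrt n+\ell)^{2\ell}}
\ge\exp\left(-(2+\varepsilon)\sqrt n\log n-O(\sqrt n)\right).
\]
Since $\varepsilon$ was arbitrary, the theorem follows.
\qed

For this walk the distribution of cycle lengths can be computed exactly.

\begin{theorem}\label{thm:hook}
Draw a permutation from the limiting distribution of the walk generated by transpositions, and let $L$ be the length of the cycle containing $1$. For all $n\ge2$ and $1\le k\le n$,
\[
\Pr[L=k]=\frac1n\sum_{\lambda\vdash n}M(\lambda)\,h_k(\lambda).
\]
That is, $L$ is distributed as the hook length of a uniformly chosen cell in a Plancherel random diagram.
\end{theorem}

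\noindent{\bf Proof.}
There are $(n-1)!/(n-k)!$ cycles of length $k$ through $1$, and the other $n-k$ points may be permuted arbitrarily. For $w\in S_{n-k}$, write $w\cup k$ for the cycle type of $w$ with a part $k$ added. By Eq.~\ref{eq:avg},
\[
\Pr[L=k]=\frac{(n-1)!}{(n!)^2}\sum_E\frac1{(n-k)!}\sum_{w\in S_{n-k}}F_E(w\cup k)^2 .
\]
Fact~\ref{fact:MN} gives
\[
F_E(w\cup k)=\sum_{\nu\vdash n-k}\chi_\nu(w)\sum_\lambda\pm d_\lambda ,
\]
where $\lambda$ ranges over the diagrams with $c(\lambda)=E$ that are obtained from $\nu$ by adding a rim hook of size $k$.

The inner sum has at most one term. Indeed, if the rim hook has contents $a,\ldots,a+k-1$, then $E-c(\nu)=ka+\binom k2$. So $E$ and $\nu$ determine $a$, hence the multiset of contents of $\lambda$, and hence $\lambda$. Orthogonality of the characters of $S_{n-k}$ now gives
\[
\frac1{(n-k)!}\sum_{w\in S_{n-k}}F_E(w\cup k)^2=\sum_{\lambda:\,c(\lambda)=E}d_\lambda^2\,h_k(\lambda).
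\]
Summing over $E$ completes the proof.
\qed

When $k=n$ only the diagrams $(j,1,\ldots,1)$ contribute, and we recover the probability $\binom{2n-2}{n-1}/(n!)^2$ found in~\cite{GW03} for each $n$-cycle. The moments of the hook length are given by a formula conjectured by Okada and proved by Panova~\cite{Pan12}. In view of Theorem~\ref{thm:hook}, that formula states that for all $j\ge1$,
\[
\mathbb E\prod_{i=1}^j(L^2-i^2)=a_j\prod_{i=1}^j(n-i),\qquad
a_j=\frac1{2(j+1)^2}\binom{2j}j\binom{2j+2}{j+1}.
\]
For example $\mathbb E[L^2]=(3n-1)/2$, whereas a uniform permutation gives about $n^2/3$. More generally $\mathbb E[(L^2/n)^j]\to a_j$ as $n\to\infty$, and $a_j^{1/j}\to16$ as $j\to\infty$. By the method of moments, $L/\sqrt n$ converges in distribution to a law whose support has maximum $4$. The constant $4$ in Proposition~\ref{prop:cycles} is therefore optimal.

\subsection{Random generating sets}

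Now form $R$ by including each nonidentity conjugacy class independently with probability $1/2$. The resulting walk shows that Theorem~\ref{thm:main} is sharp for ordinary, unweighted Cayley graphs.

\begin{theorem}\label{thm:random}
With probability at least $1-\exp(-n^{3/5}/20)$, the set $R$ generates $S_n$ and the limiting distribution of the walk on $\Gamma(S_n,R)$ satisfies
\[
\|\bar P-u\|=1-\exp\left(-\frac1\pi\sqrt n\log n+O(\sqrt n)\right).
\]
\end{theorem}

Put $b=n^{11/20}$ and $\sigma=n^{3/5}$, and call $\lambda$ {\em narrow} if $\lambda_1\le b$ and $\ell(\lambda)\le b$. The main step is to show that narrow partitions are very unlikely to share an eigenvalue.

\begin{lemma}\label{lem:separate}
If $\lambda$ and $\nu$ are distinct narrow partitions of $n$, then $\Pr[E_\lambda=E_\nu]\le2^{-\sigma/9}$.
\end{lemma}

\noindent{\bf Remark.}
This is an estimate of Littlewood--Offord type. Erd\H{o}s's general bound~\cite{Erd45} is only the inverse square root of the number of nonzero terms, which is too weak for a union bound over partitions. We instead find many terms that grow geometrically, using the familiar cut-and-join description of multiplication by $T$ (see~\cite{GJ97}).
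\vspace{2mm}

\noindent{\bf Proof of Lemma~\ref{lem:separate}.}
Let $\delta=\omega_\lambda-\omega_\nu$, so that
\[
E_\lambda-E_\nu=\sum_{\gamma:\,C_\gamma\subseteq R}\delta(K_\gamma).
\]
Write $\mv(\gamma)=n-N_1(\gamma)$ for the number of points moved by an element of $C_\gamma$. By the {\em norm} of a central element $\sum_\gamma x_\gamma K_\gamma$ we mean $\sum_\gamma|x_\gamma|$.

We first find one nonzero term. The contents of $\lambda$ and $\nu$ form different multisets of size $n$, both supported on a common set of fewer than $2b$ integers. Since a Vandermonde matrix is invertible, their $k$th power sums differ for some $1\le k\le2b$. The element $\sum_jX_j^k$ involves only permutations that move at most $2k$ points. By Fact~\ref{fact:JM}, there is thus a partition $\gamma_0$ with
\begin{equation}\label{eq:start}
\mv(\gamma_0)\le4b\qquad\text{and}\qquad\delta(K_{\gamma_0})\ne0 .
\end{equation}

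Next we examine $TK_\beta$ when $\mv(\beta)\le\sigma$. Such a partition $\beta$ has $O(\sqrt\sigma)$ distinct part sizes. The coefficient of $K_\eta$ in $TK_\beta$ is the number of transpositions $\tau$ with $\tau h\in C_\beta$, where $h$ is a fixed element of $C_\eta$. There are three cases.
\begin{itemize}
\item
Both points of $\tau$ are fixed by $h$. Then $\eta=\beta^-$, the partition obtained from $\beta$ by replacing a part $2$ with $1,1$. The coefficient is $\binom{N_1(\beta)+2}2$.
\item
Exactly one point of $\tau$ is fixed by $h$. Then $\mv(\eta)=\mv(\beta)-1$, and $\eta$ arises by replacing a part $k\ge3$ of $\beta$ with $k-1,1$. There are $O(\sqrt\sigma)$ such $\eta$, each with coefficient at most $n\sigma$.
\item
Neither point of $\tau$ is fixed by $h$. Then $\mv(\beta)\le\mv(\eta)\le\mv(\beta)+2$, and $\eta$ arises by merging two parts of $\beta$ or splitting one. There are $O(\sigma)$ such $\eta$, each with coefficient at most $(\sigma+2)^2$.
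\end{itemize}
Define a linear map $D$ by $DK_\beta=\binom{N_1(\beta)+2}2K_{\beta^-}$ if $\beta$ has a part $2$, and $DK_\beta=0$ otherwise. It lowers $\mv$ by two and multiplies norms by at most $n^2$. Write multiplication by $T-c(\lambda)$ as $D+V$, and multiplication by $T-c(\nu)$ as $D+W$. We have $|c(\lambda)|,|c(\nu)|\le nb$. So for $\mv(\beta)\le\sigma$, the elements $VK_\beta$ and $WK_\beta$ have norm
\[
O(n\sigma^{3/2}+\sigma^3+nb)=O(n^{19/10}),
\]
and they involve only classes $\eta$ with $\mv(\eta)\le\mv(\beta)+2$.

Now let $\gamma$ satisfy $v=\mv(\gamma)\le\sigma-6$, and obtain $\beta$ from $\gamma$ by replacing four parts $1$ with two parts $2$. Both $\omega_\lambda$ and $\omega_\nu$, and hence $\delta$, vanish on
\[
(T-c(\lambda))(T-c(\nu))K_\beta
=\binom{n-v-2}2\binom{n-v}2K_\gamma+(DW+VD+VW)K_\beta .
\]
The product of binomial coefficients is $(\frac14+o(1))n^4$. In the last term, $V$ and $W$ are applied only to classes with $\mv\le v+6\le\sigma$. That term therefore has norm $O(n^{39/10})$ and involves only classes with $\mv\le v+8$. It follows that
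\begin{equation}\label{eq:double}
|\delta(K_\gamma)|\le\frac12\,\max_{\eta:\,\mv(\eta)\le\mv(\gamma)+8}|\delta(K_\eta)| .
\end{equation}

Let $m=\lceil\sigma/9\rceil$. Since $4b+8m\le\sigma-6$, we may start from Eq.~\ref{eq:start} and apply Eq.~\ref{eq:double} repeatedly. This produces $\gamma_0,\ldots,\gamma_{m-1}$ with
\[
|\delta(K_{\gamma_{i+1}})|\ge2\,|\delta(K_{\gamma_i})|>0 .
\]
These classes are distinct, and none is the identity class, on which $\delta$ vanishes. Each $|\delta(K_{\gamma_i})|$ exceeds the sum of the earlier ones, so the $2^m$ subset sums of the numbers $\delta(K_{\gamma_i})$ are distinct. Once the choices for all other classes are fixed, at most one of the $2^m$ choices for these classes gives $E_\lambda=E_\nu$.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:random}.}
By Theorem~\ref{thm:main} we only need a lower bound on the overlap. Choose $\lambda$ with $M(\lambda)\ge e^{-3\sqrt n}$. By Fact~\ref{fact:row}, the partitions that are not narrow have total measure at most $e^{-b}$, so $\lambda$ is narrow. By Lemma~\ref{lem:rank}, its rank $r$ is within $\sqrt n/\log n$ of $\frac2\pi\sqrt n$.

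Let $\mu_1>\cdots>\mu_r$ be the hook lengths of the cells of content zero in $\lambda$. They form a partition $\mu$ of $n$. The only rim hook of size $\mu_1$ is the entire rim, and removing it leaves a diagram whose diagonal hook lengths are $\mu_2,\ldots,\mu_r$. By induction, Fact~\ref{fact:MN} gives the well-known value $\chi_\lambda(\mu)=\pm1$. Since the parts of $\mu$ are distinct,
\[
z_\mu=\mu_1\cdots\mu_r\le\left(\frac nr\right)^r
=\exp\left(\frac1\pi\sqrt n\log n+O(\sqrt n)\right).
\]

The subgroup generated by $R$ is normal, so it equals $S_n$ as soon as $R$ contains an odd class. There are at least $\lfloor n/2\rfloor$ odd classes. By Lemma~\ref{lem:separate}, except with probability
\[
2^{-\lfloor n/2\rfloor}+e^{3\sqrt n}\,2^{-\sigma/9}\le e^{-\sigma/20},
\]
the set $R$ generates $S_n$ and no other narrow partition has eigenvalue $E_\lambda$. In that event the Cauchy--Schwarz inequality gives
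\[
|F_{E_\lambda}(\mu)|\ge d_\lambda-\sum_{\nu\text{ not narrow}}d_\nu|\chi_\nu(\mu)|
\ge d_\lambda-\sqrt{n!\,e^{-b}z_\mu}\ge\frac{d_\lambda}2 .
\]
The last step holds because $d_\lambda^2\ge n!\,e^{-3\sqrt n}$ and $b/(\sqrt n\log n)\to\infty$. By Eq.~\ref{eq:avg} we have $n!\,\bar P[g]\ge M(\lambda)/4$ for $g\in C_\mu$. Eq.~\ref{eq:oneclass} then gives
\[
\ov(\bar P)\ge\frac{M(\lambda)}{4z_\mu}
\ge\exp\left(-\frac1\pi\sqrt n\log n-O(\sqrt n)\right),
\]
which completes the proof.
\qed

Some generating sets must be excluded from Theorem~\ref{thm:random}. If $R$ is the class of $n$-cycles, then $E_\lambda=0$ except on the diagrams $(j,1,\ldots,1)$, whose total measure is $\binom{2n-2}{n-1}/n!\le4^{n-1}/n!$. By Eq.~\ref{eq:amp} the state always has squared distance at most $4^n/n!$ from the initial state, and so $\ov(\bar P)\le(4^n+1)/n!$.

The table below collects our estimates for the limiting distribution.
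\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}
\hline
Generating set & $1-\|\bar P-u\|$\\
\hline\hline
every union of classes & at most $n^{-\sqrt n/\pi}e^{O(\sqrt n)}$\\
\hline
almost every union of classes & equal to $n^{-\sqrt n/\pi}e^{O(\sqrt n)}$\\
\hline
transpositions & between $n^{-(2+o(1))\sqrt n}$ and $n^{-\sqrt n/\pi}e^{O(\sqrt n)}$\\
\hline
$n$-cycles & at most $(4^n+1)/n!$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

We have answered the question of Gerhardt and Watrous for all generating sets closed under conjugation. We have also determined the largest possible overlap with the uniform distribution, up to a factor $e^{O(\sqrt n)}$. For the transpositions the constant in the exponent remains open. To show that it equals $1/\pi$, one would have to control the cancellation in Eq.~\ref{eq:avg} on classes with about $\frac2\pi\sqrt n$ cycles. It would also be interesting to know whether the limit law of $L/\sqrt n$ is the same for walks generated by cycles of any fixed length. Finally, our method requires the characters to be eigenvectors of the walk, so generating sets such as the adjacent transpositions call for a different approach.

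\begin{thebibliography}{99}

\bibitem{ABTW03}
A.~Ahmadi, R.~Belk, C.~Tamon, and C.~Wendler.
On mixing in continuous-time quantum walks on some circulant graphs.
{\em Quantum Inf. Comput.}, 3(6):611--618, 2003. arXiv:quant-ph/0209106.

\bibitem{Ban23}
A.~Banerjee.
Non-uniform mixing of quantum walks on the symmetric group.
arXiv:2311.02843, 2023.

\bibitem{CS04}
P.~Clifford and R.~P. Stanley.
Bottom Schur functions.
{\em Electron. J. Combin.}, 11(1):R67, 2004.

\bibitem{Erd45}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
{\em Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{FG98}
E.~Farhi and S.~Gutmann.
Quantum computation and decision trees.
{\em Phys. Rev. A}, 58:915--928, 1998.

\bibitem{GW03}
H.~Gerhardt and J.~Watrous.
Continuous-time quantum walks on the symmetric group.
arXiv:quant-ph/0305182, 2003.

\bibitem{GJ97}
I.~P. Goulden and D.~M. Jackson.
Transitive factorisations into transpositions and holomorphic mappings on the sphere.
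{\em Proc. Amer. Math. Soc.}, 125:51--60, 1997.

\bibitem{HHMS26}
F.~He, A.~Hutsalyuk, G.~Mussardo, and A.~Stampiggi.
Quantum stochastic walks on the permutation group.
arXiv:2609.13387, 2026.

\bibitem{Juc74}
A.-A.~A. Jucys.
Symmetric polynomials and the center of the symmetric group ring.
{\em Rep. Math. Phys.}, 5:107--112, 1974.

\bibitem{LS77}
B.~F. Logan and L.~A. Shepp.
A variational problem for random Young tableaux.
{\em Adv. Math.}, 26:206--222, 1977.

\bibitem{Mil14}
A.~R. Miller.
The probability that a character value is zero for the symmetric group.
{\em Math. Z.}, 277:1011--1015, 2014.

\bibitem{MR02}
C.~Moore and A.~Russell.
Quantum walks on the hypercube.
In {\em RANDOM 2002}, LNCS 2483, pages 164--178, 2002.

\bibitem{MRS08}
C.~Moore, A.~Russell, and L.~J. Schulman.
The symmetric group defies strong Fourier sampling.
{\em SIAM J. Comput.}, 37:1842--1864, 2008.

\bibitem{Mur81}
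G.~E. Murphy.
A new construction of Young's seminormal representation of the symmetric groups.
{\em J. Algebra}, 69:287--297, 1981.

\bibitem{Pan12}
G.~Panova.
Polynomiality of some hook-length statistics.
{\em Ramanujan J.}, 27:349--356, 2012. arXiv:0811.3463.

\bibitem{Rom15}
D.~Romik.
{\em The Surprising Mathematics of Longest Increasing Subsequences}.
Cambridge University Press, 2015.

\bibitem{Sin25}
P.~Sin.
Uniform mixing in continuous-time quantum walks on oriented, nonabelian Cayley graphs.
arXiv:2510.08376, 2025.

\bibitem{Sta99}
R.~P. Stanley.
{\em Enumerative Combinatorics, Volume 2}.
Cambridge University Press, 1999.

\bibitem{VK85}
A.~M. Vershik and S.~V. Kerov.
Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group.
{\em Funct. Anal. Appl.}, 19:21--31, 1985.

\end{thebibliography}

\end{document}
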